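\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\B}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{The infinitesimal model in a network of habitats: small variance limits and the gene flow factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a sexual population that lives in finitely many habitats linked by migration, with traits inherited according to the infinitesimal model. We determine its behavior for small segregational variance $\e^2$, without any concentration assumption on the initial data. For a fixed migration rate, the population either dies out exponentially fast or becomes close to one and the same Gaussian in all habitats, whose mean follows an explicit differential equation. This proves the limit derived formally by Dekens for two habitats, and extends it to any network and any trait dimension. For a migration rate of order $\e^2$, the habitats can keep distinct traits and the usual Gaussian closure fails at leading order. We show that migration is then multiplied by an infinite product over the generations of backcrosses. Both results rest on the dyadic structure of the linearized reproduction operator.
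\end{abstract}
\maketitle

\section{Introduction}

This article deals with the following system, whose unknowns $n_1(t),\dots,n_K(t)$ are nonnegative measures on $\R^d$:
\begin{equation}\label{P}\tag{$P_\e$}
\p_t n_i=r_i\B_\e(n_i)-\big(m_i(z)+\kappa_i\rho_i\big)n_i+\mu\sum_{j}D_{ij}n_j,\qquad \rho_i=\int_{\R^d} n_i,\qquad n_i(0)=n_i^0 .
\end{equation}
Let $G_\e$ be the centered Gaussian density with covariance $\e^2I$. The operator $\B_\e$ is Fisher's infinitesimal operator \cite{Fisher,BEV}:
\[
\B_\e(n)(z)=\frac1{\int n}\iint G_{\e/\sqrt2}\Big(z-\frac{z_1+z_2}2\Big)\,n(dz_1)\,n(dz_2),\qquad \B_\e(0)=0 .
\]
The measure $n_i$ is the distribution of a phenotypic trait $z$ in habitat $i$. Individuals mate within their habitat at rate $r_i>0$. They die from maladaptation at rate $m_i(z)$, and from competition at rate $\kappa_i\rho_i$ with $\kappa_i>0$. They move from $j$ to $i$ at rate $\mu D_{ij}$, where $\mu>0$. The matrix $D$ is irreducible, its off-diagonal entries are nonnegative, and its columns sum to zero.

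The biological question is whether the habitats can keep different traits in spite of migration. It is usually studied by postulating that each $q_i=n_i/\rho_i$ is Gaussian with a fixed variance, as in Ronce and Kirkpatrick \cite{RK}. The means $x_i$ of the $q_i$ then solve
\begin{equation}\label{closure}
\dot x_i=-\e^2\nabla m_i(x_i)+\mu\sum_{j\ne i}D_{ij}\frac{\rho_j}{\rho_i}(x_j-x_i).
\end{equation}
Migration skews the distributions, and the accuracy of such closures has been examined in \cite{Tufto,YG,BE}, among others.

For a single habitat, the regime $\e\ll1$ has a rigorous theory. Concentrated stationary states were built in \cite{CGP}. Patout \cite{Patout} treated the Cauchy problem near a Gaussian, by separating the affine part of the Hopf--Cole transform from a remainder that is damped along dyadic scales. Guerand, Hillairet and Mirrahimi \cite{GHM} gave an approach through moments, and Hillairet and Mirrahimi \cite{HM} proved local stability of stationary states with Hermite expansions. For $\e=0$, Frouvelle and Taing \cite{FT} proved local stability of Dirac masses. These dynamical results all start from concentrated data.

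With several habitats, the asexual problem was analyzed in \cite{Mirrahimi}, and it has dimorphic equilibria for small fixed migration rates. For \eqref{P} with two symmetric habitats, Dekens \cite{Dekens} assumed a Gaussian expansion of the solution. He deduced \eqref{closure} and reduced it to one equation for a trait common to both habitats, but left the expansion itself unproved. The small variance limit with spatial heterogeneity is still listed as open in \cite{HM}. Raoul's derivation of the Kirkpatrick--Barton system \cite{Raoul} concerns another scaling, in which reproduction is much faster than both selection and migration.

We solve this problem for fixed $\mu$, and we also identify the limit when $\mu$ is small.

\begin{ass}\label{A1}
Each $m_i$ is nonnegative, of class $\mathcal C^4$, and tends to $+\infty$ at infinity. For some integer $p_0\ge1$ and $1\le k\le4$, we have $|\nabla^km_i|\le C(1+m_i)\le C'(1+|z|)^{p_0}$. The initial datum is not zero, and $\sum_i\int e^{|z|}n_i^0\le M_0<\infty$.
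\end{ass}

We begin with a fixed migration rate, and set $\mu=1$ by changing $D$. Write $|\rho|=\sum_i\rho_i$. Let $\lambda(z)$ be the Perron eigenvalue of $D+\diag(r_i-m_i(z))$, that is, the growth rate of a rare population of trait $z$. When $\lambda(z)>0$, there is a unique positive vector $\rho^*(z)$ such that
\begin{equation}\label{rhostar}
(D\rho^*)_i+\big(r_i-m_i(z)-\kappa_i\rho_i^*\big)\rho_i^*=0\qquad\text{for all }i.
\end{equation}
For a positive vector $\rho$, let $\pi(\rho)$ be the invariant probability of the Markov chain that jumps from $i$ to $j$ at rate $D_{ij}\rho_j/\rho_i$. This chain follows a lineage backward in time. We set
\[
F(z)=-\sum_i\pi_i(\rho^*(z))\,\nabla m_i(z).
\]
This is the selection gradient weighted by reproductive values, familiar from Lande's theory of structured populations \cite{Lande}.

\begin{ass}\label{A2}
\textup{(i)} For every $z$, $\sum_im_i(z)>0$. \textup{(ii)} The gradient of $\lambda$ does not vanish on $\{\lambda=0\}$.
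\end{ass}

\begin{remark}
Condition (i) holds if there is a baseline mortality, or if no trait is optimal in all habitats. Condition (ii) is a nondegeneracy condition at the boundary of the set of viable traits. No convexity is assumed, and no bound on the differences between habitats.
\end{remark}

We denote by $\Sigma_i$ and $\Theta_i$ the centered moments of $q_i$ of order two and three.

\begin{thm}[Fixed migration]\label{thmA}
Let $\mu=1$, and let Assumptions \ref{A1} and \ref{A2} hold.

\textup{(a)} For all $\delta,M_0>0$ there are $\e_0,T_0,C>0$ with the following property. If $\e\le\e_0$ and $|\rho(t_0)|\ge\delta$ at one time $t_0\ge T_0$, then there is a curve $Z$ such that, for all $t\ge t_0+C|\log\e|$ and all $i$,
\begin{gather}
\lambda(Z)\ge 1/C,\qquad |\rho_i-\rho_i^*(Z)|+|x_i-Z|\le C\e^2,\qquad \|q_i-G_\e(\cdot-Z)\|_{TV}\le C\e,\label{G1}\\
|\Sigma_i-\e^2I|+|\Theta_i|+|\dot Z-\e^2F(Z)|\le C\e^4.\label{G2}
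\end{gather}

\textup{(b)} There are $\e_1,a,C>0$, independent of the initial datum, such that for $\e\le\e_1$ every solution satisfies one of the following. Either $e^{at}|\rho(t)|$ is bounded, or \eqref{G1} and \eqref{G2} hold for all large $t$.
\end{thm}

The proof also gives \eqref{closure} with an error $O(\e^4)$. By (b), no stationary state is dimorphic when $\e$ is small, whatever the fixed migration rate.

Local adaptation therefore needs weak migration. Put $\hat\rho_i(x)=(r_i-m_i(x))/\kappa_i$. For $\hat\rho_i(x)>0$ and $y\in\R^d$, define the \emph{gene flow factor}
\begin{equation}\label{g}
g_i(x,y)=\prod_{k\ge0}\frac{r_i}{r_i+m_i(x+2^{-k}y)-m_i(x)} .
\end{equation}
For $Z=(Z_1,\dots,Z_K)$ with all $\hat\rho_i(Z_i)>0$, let
\[
\Phi_i(Z)=\sum_{j\ne i}D_{ij}\,\frac{\hat\rho_j(Z_j)}{\hat\rho_i(Z_i)}\;g_i(Z_i,Z_j-Z_i)\,(Z_j-Z_i).
\]

\begin{thm}[Weak migration]\label{thmB}
Let Assumption \ref{A1} hold, and set $\nu=\e^2+\mu$. For all $\delta,M_0>0$ there are $\nu_0,C>0$ with the following property. If $\nu\le\nu_0$ and all $\rho_i\ge\delta$ on $[0,T]$, then there are curves $Z_i$ such that, for $C|\log\nu|\le t\le T$,
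\begin{gather}
|\rho_i-\hat\rho_i(Z_i)|+|x_i-Z_i|+|\Sigma_i|\le C\nu,\label{W1}\\
\big|\dot Z_i+\e^2\nabla m_i(Z_i)-\mu\,\Phi_i(Z)\big|\le C\nu^2.\label{W2}
\end{gather}
\end{thm}

\begin{cor}\label{corB}
\textup{(i)} If the hypotheses of Theorem \ref{thmB} hold for all $T$, then
\[
\limsup_{t\to\infty}|x_i-x_j|\le C(\e^2/\mu+\mu).
\]
\textup{(ii)} Let $\mu=\gamma\e^2$ with $\gamma>0$ fixed. Let $\bar Z(\tau)$ solve
\begin{equation}\label{limitB}
\frac{d\bar Z_i}{d\tau}=-\nabla m_i(\bar Z_i)+\gamma\,\Phi_i(\bar Z)
\end{equation}
in the set where all $\hat\rho_i(\bar Z_i)>0$. Suppose that its time interval $J$ is either $[0,\tau_1]$, or $[0,\infty)$ with $\bar Z$ converging to a linearly stable equilibrium in this set. Take $n_i^0=N_iG_\e(\cdot-\bar Z_i(0))$ with fixed $N_i>0$. Then, for small $\e$ and $\e^2t\in J$, all $\rho_i$ stay bounded below and $|x_i(t)-\bar Z_i(\e^2t)|\le C\e^2|\log\e|$.
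\end{cor}

The closure \eqref{closure} would give \eqref{limitB} with $g_i\equiv1$. It is thus wrong at leading order in the regime where local adaptation takes place. The idea that selection against backcrosses multiplies the migration rate by a product of fitnesses is due to Bengtsson and Barton \cite{Bengtsson,BB}, and it is used as an approximation for polygenic traits, for instance in \cite{Sachdeva}. We know of no earlier proof of such a reduction for the infinitesimal model.

\section{Heuristics and method of proof}

The key observation of \cite{Patout} is that the linearized equation involves the operator $W\mapsto 2W(\frac{z+z_*}2)-W(z)-W(z_*)$. Affine functions are neutral for it, the rest is damped, and the resulting dyadic equations are solved by series. In \cite{Patout} the operator acts on the logarithm of the density, which has to be smooth and nearly quadratic. This rules out a mixture of residents and immigrants.

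We let the same operator act on test functions. If $\varphi(0)=0$, the linearization of $\B_0$ at $\delta_0$ acts by duality as $\varphi\mapsto2\varphi(\cdot/2)$. We use four types of eigenfunctions.
\begin{center}
\begin{tabular}{|l||c|c|c|c|}
\hline
Test function & $\mathbf 1_{y\ne0}$ & $y$ & $|y|^2$ & $|y|^p$\\ \hline
Eigenvalue & $2$ & $1$ & $1/2$ & $2^{1-p}$\\ \hline
Role & rigidity & dominant trait & Gaussian shape & tails\\ \hline
\end{tabular}
\end{center}

The last two columns give the local stability of concentrated states. They also give a global result when combined with the first one. For $\e=0$, the contraction of $|y|^p$ makes the range of traits shrink, unless an exposed point of this range carries an atom. If there is such an atom, the eigenvalue $2$ makes the mass next to it grow faster than the atom itself. This cannot go on forever, so the population must reduce to the atom.

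The second column explains \eqref{g}. Consider residents of trait $x$, and an immigrant of trait $x+y$. Its descendants of generation $k$ have trait $x+2^{-k}y$. Each of them dies at rate $r+m(x+2^{-k}y)-m(x)$, takes part in births at rate $2r$, and passes on half of its deviation. The lasting effect of the immigrant on the mean is then $g(x,y)y$. This function is the neutral mode $y$, corrected for selection. Its definition is the counterpart of the series $\sum_k2^k\log M$ of \cite{Patout}, without the factors $2^k$.

The sections are arranged as follows.
\begin{itemize}
\item[$\triangleright$] Section \ref{sec:prelim} collects the basic inequalities.
\item[$\triangleright$] Section \ref{sec:rigid} proves rigidity for $\e=0$, and deduces that solutions concentrate.
\item[$\triangleright$] Section \ref{sec:local} shows that concentration persists and that the profile becomes Gaussian. The moment estimates there extend those of \cite{GHM,FT} to systems.
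\item[$\triangleright$] Sections \ref{sec:A} and \ref{sec:B} prove Theorems \ref{thmA} and \ref{thmB}.
\item[$\triangleright$] Section \ref{sec:disc} applies them to two habitats.
\end{itemize}

\section{Preliminary results}\label{sec:prelim}

We write $\la\varphi,n\ra=\int\varphi\,dn$, $\bar r=\max r_i$, $\underline r=\min r_i$ and $\bar m_i=\la m_i,q_i\ra$. The constants $c,C>0$ may change from line to line. They never depend on $\e$ or on time. The operator $\B_0$ is the one without Gaussian noise.

\subsection{Equations for the size and the profile}
The operator $\B_\e$ is Lipschitz in total variation. So \eqref{P} has a unique global mild solution, by the usual fixed point argument (see \cite{FT} for one habitat). Its moments are finite on bounded time intervals by Lemma \ref{lem:B} below, so we may use test functions of polynomial growth. All $\rho_i$ are positive for $t>0$. Since $\frac d{dt}|\rho|\le\bar r|\rho|-c|\rho|^2$, there is $\bar\rho$, independent of the datum, such that
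\[
|\rho(t)|\le\bar\rho\quad(t\ge1),\qquad |\rho(t)|\le\max(M_0,\bar\rho)\quad(t\ge0).
\]
Put $\ell_{ij}=\mu D_{ij}\rho_j/\rho_i$ and $(\cL u)_i=\sum_{j\ne i}\ell_{ij}(u_j-u_i)$. Then
\begin{align}
\dot\rho_i&=(r_i-\bar m_i-\kappa_i\rho_i)\rho_i+\mu(D\rho)_i,\label{rho}\\
\p_tq_i&=r_i(\B_\e q_i-q_i)-(m_i-\bar m_i)q_i+(\cL q)_i,\label{q}\\
\dot x_i&=(\cL x)_i-S_i,\qquad S_i=\la(z-x_i)m_i,q_i\ra,\label{x}\\
\dot\Sigma_i&=\frac{r_i}2(\e^2I-\Sigma_i)+(\cL\Sigma)_i+\sum_{j\ne i}\ell_{ij}(x_j-x_i)^{\otimes2}-\la(z-x_i)^{\otimes2}(m_i-\bar m_i),q_i\ra.\label{Sigma}
\end{align}

\begin{lem}[Cooperative systems]\label{lem:coop}
\textup{(i)} Let $y\ge0$ solve $\dot y=(D+\diag\chi(t))y$ with $|\chi_i|\le L$. Then $y_i\ge c|y|$ for $t\ge1$, with $c=c(D,L)$. If $y_i(0)\ge c_0|y(0)|$ for all $i$, the bound holds for $t\ge0$ with $c=c(D,L,c_0)$.

\textup{(ii)} Let $\cL$ have any coefficients such that $cD_{ij}\le\ell_{ij}(t)\le CD_{ij}$, and let the $u_i$ take values in a normed space. If $\dot u=\cL u+f$, then
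\[
\diam u(t)\le Ce^{-ct}\diam u(0)+C\int_0^te^{-c(t-s)}\max_i|f_i(s)|\,ds,
\]
where $\diam u=\max_{i,j}|u_i-u_j|$. If $\dot u_i=(\cL u)_i-b_iu_i+f_i$ with constants $b_i>0$, the same bound holds with $\max_i|u_i|$ in place of $\diam u$.
\end{lem}

\begin{proof}
By comparison, $e^{-Lt}e^{tD}y(0)\le y(t)\le e^{Lt}e^{tD}y(0)$. All entries of $e^D$ are positive, and (i) follows. The propagator of $\cL$ is a stochastic matrix. Over one unit of time its entries are bounded below, so it contracts diameters by a fixed factor. With the damping terms, it is nonnegative with row sums at most $e^{-t\min b_i}$. Duhamel's formula gives (ii).
\end{proof}

The eigenvalue $\lambda(z)$ is simple and strictly dominant, and $\lambda\le\max_i(r_i-m_i)\to-\infty$ at infinity. Its positive right and left eigenvectors $u(z)$, $v(z)$, normalized by $|u|=1$ and $u\cdot v=1$, are $\mathcal C^1$ in $z$. One checks directly that $\pi_i(u)=u_iv_i$. Hence
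\begin{equation}\label{gradlambda}
\nabla\lambda(z)=-\sum_i\pi_i(u(z))\nabla m_i(z).
\end{equation}
When $\lambda(z)>0$, small and large multiples of $u$ are sub- and supersolutions of \eqref{rhostar}. This gives $\rho^*$, and uniqueness follows by comparing ratios. The Jacobian $D+\diag(r_i-m_i-2\kappa_i\rho_i^*)$ has a negative Perron eigenvalue, so $\rho^*$ is $\mathcal C^1$ on $\{\lambda>0\}$.

\subsection{Contraction of high moments}

\begin{lem}\label{lem:B}
Let $\varphi\ge0$ be convex and $1$-Lipschitz, let $q$ be a probability measure, and let $p\ge2$ be an integer. For $\e\ge0$,
\[
\la\varphi^p,\B_\e q\ra\le2^{1-p}\la\varphi^p,q\ra+C_p\big(\la\varphi,q\ra+\e\big)\big(\la\varphi^{p-1},q\ra+\e^{p-1}\big).
\]
\end{lem}

\begin{proof}
Let $Y,Y'$ have law $q$ and let $\xi$ be a standard Gaussian, all independent. At the offspring trait $\frac{Y+Y'}2+\frac\e{\sqrt2}\xi$, the function $\varphi$ is at most $\frac12(\varphi(Y)+\varphi(Y'))+\e|\xi|$. Apply twice the inequality $(s+t)^p\le s^p+t^p+2^p(s^{p-1}t+st^{p-1})$, and take expectations.
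\end{proof}

In particular $\la\varphi^p,\B_\e q\ra\le C(\la\varphi^p,q\ra+\e^p)$. Take $\varphi=(|z|-R)_+$, with $R=R(p)$ so large that all $m_i\ge C\bar r+2$ for $|z|\ge R$. For every $\mu$, the tail $\mathcal T=\sum_i\la(|z|-R)_+^p,n_i\ra$ then satisfies
\begin{equation}\label{tail}
\dot{\mathcal T}\le-2\mathcal T+C\e^p|\rho|.
\end{equation}

From here to the end of Section \ref{sec:A}, we take $\mu=1$ and use Assumption \ref{A2}(i). Let $\tau_i(z)$ be the mean lifetime of an individual that starts in $i$, migrates according to $D$, and dies at rate $m_j(z)$ in $j$. It solves $(D^T\tau)_i-m_i\tau_i=-1$. It is continuous in $z$ and tends to $0$ at infinity, so it is bounded. Set $w_i=1+\tau_i$ and $\sigma=1/\sup_{i,z}w_i(z)$. Then
\[
1\le w_i\le1/\sigma,\qquad (D^Tw)_i-m_iw_i\le-\sigma w_i.
\]
Fix an integer $p\ge p_0+4$ with $2^{1-p}\bar r\le\sigma^2/4$. Let $\varphi(t,\cdot)$ be as in Lemma \ref{lem:B}, and Lipschitz in $t$. Then $M=\sum_i\la w_i\varphi^p,n_i\ra$ satisfies
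\begin{equation}\label{M}
\dot M\le-\frac{3\sigma}4M+C_1\sum_i\rho_i\big(\la\varphi,q_i\ra+\e\big)\big(\la\varphi^{p-1},q_i\ra+\e^{p-1}\big)+p\sum_i\la w_i\varphi^{p-1}\p_t\varphi,n_i\ra .
\end{equation}
Only the sign of the competition term was used. We measure the width of the whole population by
\[
\omega=\e+\max_i\la|z-x_1|^p,q_i\ra^{1/p}.
\]

\section{Rigidity of the problem without variance}\label{sec:rigid}

Limits of rescaled solutions of \eqref{P} will solve
\begin{equation}\label{P0}\tag{$P_0$}
\p_tn_i=r_i\B_0(n_i)-\big(m_i(z)+\chi_i(t)\big)n_i+(Dn)_i,\qquad 0\le\chi_i\le\bar\chi,
\end{equation}
with measurable $\chi_i$ and with support in a fixed ball $\bar B_R$. This equation is homogeneous of degree one in $n$. Its weak form extends from continuous to bounded Borel test functions, and \eqref{M} holds with $\e=0$.

Solutions of bounded mass are uniformly Lipschitz in time for the total variation. They are therefore compact for the narrow convergence, locally uniformly in time. Limits solve \eqref{P0}, with $\chi$ replaced by a weak-$*$ limit.

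\subsection{Ancient solutions}

\begin{prop}[Rigidity]\label{prop:rigid}
Let $0<a\le\sigma/8$. Let $n$ be a solution of \eqref{P0} on $(-\infty,0]$, supported in $\bar B_R$, with $0<|\rho(t)|\le He^{a|t|}$. There are $b\in\bar B_R$ and $t_j\to-\infty$ such that $\lambda(b)\ge-2a$ and $q_i(t_j)\to\delta_b$ for every $i$.
\end{prop}

\begin{proof}
The function $\log|\rho|$ is Lipschitz, and $\rho_i\ge c|\rho|$ by Lemma \ref{lem:coop}(i).

\emph{Step 1: a minimal solution.} Let $\mathcal X$ be the set of limits on $[0,\infty)$ of the sequences $n(t_j+\cdot)/|\rho(t_j)|$ with $t_j\to-\infty$. It is compact and invariant under normalized time shifts. Let $\mathcal X'$ be the closed subset defined by $|\rho(t)|\ge e^{-2at}$ for all $t\ge0$. It is not empty: take for $t_j$ a minimum point on $[-j,0]$ of $\log|\rho(t)|+2at$, a function that tends to $-\infty$ at $-\infty$.

For an element of $\mathcal X$, let $\mathcal C$ be the convex hull of the support of $\sum_in_i(0)$. The support stays in $\mathcal C$ for $t\ge0$, by Gronwall's lemma with the convex test function $\operatorname{dist}(\cdot,\mathcal C)$. The mean width $\int_{|\mathbf e|=1}\max_{z\in\mathcal C}z\cdot\mathbf e\,d\mathbf e$ is lower semicontinuous on $\mathcal X$, and strictly increasing in $\mathcal C$. From now on, $n$ denotes a minimizer of the mean width in $\mathcal X'$, and $\mathcal C$ is its convex hull. No element of $\mathcal X'$ is supported in a proper closed convex subset of $\mathcal C$.

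It is enough to prove that $\mathcal C$ is a point $b$. Indeed, in that case $\dot\rho\le(D+\diag(r_i-m_i(b)))\rho$, so $e^{-2at}\le|\rho(t)|\le Ce^{\lambda(b)t}$. Suppose that $\mathcal C$ is not a point. Let $b$ maximize $|z|$ on $\mathcal C$, and put $\mathbf e=b/|b|$. Then $b$ is the only point of $\mathcal C$ where $z\cdot\mathbf e\ge|b|$.

\emph{Step 2: good times.} We use the counting argument behind Pliss's lemma \cite{Pliss}. Let
\[
\mathcal P=\big\{s\ge0:\ |\rho(t)|\ge e^{-\sigma(t-s)/2}|\rho(s)|\ \text{ for all }t\ge s\big\}.
\]
The function $W(s)=\min_{t\ge s}(\log|\rho(t)|+\sigma t/2)$ is Lipschitz, and locally constant outside $\mathcal P$. Moreover $W(0)=0$ and $W(s)\ge\sigma s/4$. Hence $0\in\mathcal P$, and the Lebesgue measure of $\mathcal P\cap[0,T]$ is at least $cT$ for all $T$.

\emph{Step 3: an atom at $b$.} Put $\alpha_i(t)=n_i(t)(\{b\})$. We claim that
\begin{equation}\label{atom}
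|\alpha(s)|\ge c|\rho(s)|\qquad\text{for all }s\in\mathcal P.
\end{equation}
We move a truncation level, in the manner of De Giorgi. Given $s\in\mathcal P$ and $\theta>0$, take $\varphi=(z\cdot\mathbf e-h(t))_+$ in \eqref{M}, where
\[
\dot h=C_1\max_i\la(z\cdot\mathbf e-h)_+,q_i\ra,\qquad h(s)=|b|-\theta .
\]
The last term of \eqref{M} absorbs the middle one, so $M(t)\le M(s)e^{-3\sigma(t-s)/4}$. Since $s\in\mathcal P$,
\begin{equation}\label{decayM}
\frac{M(t)}{|\rho(t)|}\le\frac{M(s)}{|\rho(s)|}e^{-\sigma(t-s)/4}\le\frac{\theta^pf_\theta}{\sigma}\,e^{-\sigma(t-s)/4}.
\end{equation}
Here $f_\theta$ is the fraction of the population lying in $\{z\cdot\mathbf e>|b|-\theta\}$ at time $s$. Jensen's inequality gives $\dot h\le C(M/|\rho|)^{1/p}$. So $h$ increases to a limit
\[
h_\infty\le|b|-\theta+C_2\,\theta f_\theta^{1/p},
\]
with $C_2$ independent of $s$ and $\theta$. As $\theta\to0$, $f_\theta$ tends to $|\alpha(s)|/|\rho(s)|$. If this ratio were less than $C_2^{-p}$, we would have $h_\infty<|b|$ for some $\theta$.

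In that case, choose $s_j\ge j$ at which the nonnegative function $\log|\rho(t)|+2at$ is within $1/j$ of its infimum over $[j,\infty)$. Any limit of $n(s_j+\cdot)/|\rho(s_j)|$ belongs to $\mathcal X'$. By \eqref{decayM}, it is supported in $\mathcal C\cap\{z\cdot\mathbf e\le h_\infty\}$. This contradicts minimality, and \eqref{atom} is proved.

\emph{Step 4: no other mass.} The point $b$ is extreme in $\mathcal C$, so an offspring has trait $b$ only if both parents do. Thus
\[
\dot\alpha_i=(D\alpha)_i+\Big(r_i\frac{\alpha_i}{\rho_i}-m_i(b)-\chi_i\Big)\alpha_i .
\]
By \eqref{atom} and Lemma \ref{lem:coop}(i), all $\alpha_i$ are positive for $t>0$, and $k(t)=\min_ir_i\alpha_i/\rho_i$ is bounded below on $\mathcal P\cap[1,\infty)$. Step 2 gives $\int_0^tk\ge c_1t-C$ for some $c_1>0$.

For $h>0$, let $\beta_i^h=n_i(\{0<|z-b|<h\})$, and let $L$ be a Lipschitz constant of the $m_i$ on $\bar B_R$. Counting only the couples in which exactly one parent has trait $b$, we get
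\begin{equation}\label{beta}
\dot\beta_i^h\ge(D\beta^h)_i+2r_i\frac{\alpha_i}{\rho_i}\beta_i^{2h}-\big(m_i(b)+\chi_i+Lh\big)\beta_i^h .
\end{equation}
Since $\beta^{2h}\ge\beta^h$, the vector $\beta^h$ is a supersolution of the linear cooperative system obtained by replacing $\beta^{2h}$ with $\beta^h$. The vector $\alpha(t)\exp(\int_0^tk-Lht)$ is a subsolution of the same system.

Take $Lh<c_1$, and suppose that $\beta^h$ is not identically zero. Then all its components are positive after some time. By comparison and \eqref{atom}, for large $t\in\mathcal P$,
\[
|\rho(t)|\ge|\beta^h(t)|\ge c\,e^{(c_1-Lh)t}|\rho(t)|,
\]
which is absurd. So $\beta^h\equiv0$. Then \eqref{beta} gives $\beta^{2h}\equiv0$, and by induction $\beta^{2^jh}\equiv0$ for all $j$. Hence $\mathcal C=\{b\}$, a contradiction.
\end{proof}

\subsection{Concentration for small variance}

\begin{lem}\label{lem:entry}
There is $c_0>0$, depending only on the coefficients, with the following property. Given $0<a\le\sigma/8$ and $\eta,H,T'>0$, there are $T,\e_0>0$ such that, if $\e\le\e_0$, $t_0\ge T+1$ and
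\begin{equation}\label{past}
|\rho(t)|\le He^{a(t_0-t)}|\rho(t_0)|\quad(0\le t\le t_0),\qquad \mathcal T(0)\le He^{t_0}|\rho(t_0)|,
\end{equation}
then at some time $t_1\in[t_0-T,t_0-T']$ we have
\[
\omega\le\eta,\qquad\lambda(x_1)\ge-3a,\qquad\rho_i\ge c_0|\rho|\quad\text{for all }i.
\]
\end{lem}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\e\to0$ and $T\to\infty$. Consider the rescaled solutions $n(t_0+\cdot)/|\rho(t_0)|$. At time $t\le0$, their mass is at most $He^{a|t|}$. By \eqref{tail}, their tail is at most $He^{2|t|-t_0}+CH\e^pe^{a|t|}$, which tends to zero.

They are therefore tight and, since $p\ge p_0$, locally uniformly Lipschitz in time. A subsequence converges narrowly, together with the moments of order at most $p$. The limit solves \eqref{P0} on $(-\infty,0]$ with $\bar\chi=\bar\rho\max\kappa_i$. It is supported in $\bar B_R$, and $e^{-\bar r|t|}\le|\rho(t)|\le He^{a|t|}$. By Lemma \ref{lem:coop}(i) it satisfies $\rho_i\ge2c_0|\rho|$, with $c_0$ depending only on the coefficients.

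Apply Proposition \ref{prop:rigid} and fix $j$ large. At the time $t_j<-T'$, the limit satisfies the three conclusions with strict inequalities. So do the terms far along the sequence, a contradiction.
\end{proof}

\section{Stability of concentrated solutions}\label{sec:local}

In this section we shift time, and assume that $|\rho|\le\bar\rho$ for $t\ge0$ and $\rho_i(0)\ge c_0|\rho(0)|$. All statements hold as long as $x_1(t)$ remains in the compact set $\mathcal K=\{\lambda\ge-\sigma/3\}$. We put $A=\diam x$ and $V=\max_i\operatorname{tr}\Sigma_i$.

\subsection{Control of the width}

\begin{prop}\label{prop:width}
There are $\eta_0,\gamma_0>0$ such that, if $\omega(0)\le\eta_0$, then $\rho_i\ge c|\rho|$ and
\[
\omega(t)\le C\big(\omega(0)e^{-\gamma_0t}+\e\big),\qquad A(t)+\max_i|\dot x_i(t)|\le C\big(\omega(0)e^{-\gamma_0t}+\e^2\big).
\]
\end{prop}

\begin{proof}
We work on a compact interval $[0,T]$ where $\omega\le\eta_1$, with $\eta_1\le1$ to be chosen. There $A\le2\omega$, and $\la|z-x_i|^j,q_i\ra\le C\omega^j$ for $j\le p$. Taylor's formula gives
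\[
|\bar m_i-m_i(x_1)|\le C\omega,\qquad |S_i|\le C\omega^2,\qquad \la|z-x_i|^2|m_i-\bar m_i|,q_i\ra\le C\omega^3 .
\]
Lemma \ref{lem:coop}(i) applied to \eqref{rho} gives $\rho_i\ge c|\rho|$. Hence Lemma \ref{lem:coop}(ii) applies, and $|\dot x_i|\le C(A+\omega^2)$.

We first bound the rate at which the population can decline. The quantity $N=v(x_1)\cdot\rho$ is comparable to $|\rho|$, and $\dot N/N\ge\lambda(x_1)-C\omega-CN$. For small $\theta$ and $\eta_1$,
\[
\frac d{dt}\log\frac N{\theta+N}=\frac\theta{\theta+N}\,\frac{\dot N}N\ge-\frac\sigma3-C\eta_1-C\theta\ge-\frac\sigma2 .
\]
As $N$ is bounded, this gives
\begin{equation}\label{decline}
|\rho(s)|\le Ce^{\sigma(t-s)/2}|\rho(t)|\qquad(s\le t).
\end{equation}

Next, we apply Lemma \ref{lem:coop}(ii) to \eqref{x} and to the trace of \eqref{Sigma}. We also use \eqref{M} with $\varphi=|z-x_1|$, together with \eqref{decline}. For some $c>0$ we obtain
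\begin{align}
A(t)&\le Ce^{-ct}\omega(0)+C\int_0^te^{-c(t-s)}\omega^2\,ds,\label{Aint}\\
V(t)&\le Ce^{-ct}\omega(0)^2+C\int_0^te^{-c(t-s)}(\e^2+A^2+\omega^3)\,ds,\notag\\
\omega(t)^p&\le C\e^p+Ce^{-ct}\omega(0)^p+C\int_0^te^{-c(t-s)}(\e+A+V^{1/2}+\omega^2)\,\omega^{p-1}\,ds.\notag
\end{align}
Let $\gamma_0=c/(2p)$, $\Omega(t)=\omega(0)e^{-\gamma_0t}+\e$ and $\Lambda=\sup_{[0,T]}\omega/\Omega$. We have $\Omega(s)\le e^{\gamma_0(t-s)}\Omega(t)$ for $s\le t$. The three inequalities give, in turn,
\[
A\le C(1+\eta_1\Lambda)\Omega,\qquad V^{1/2}\le C(1+\sqrt{\eta_1}\Lambda)\Omega,\qquad\Lambda^p\le C(1+\Lambda^{p-1}+\sqrt{\eta_1}\Lambda^p).
\]
For $\eta_1$ small, $\Lambda\le C$. Since $\e\le\omega(0)$, this implies $\omega\le C\eta_0<\eta_1$ for $\eta_0$ small. By continuity the condition $\omega\le\eta_1$ never fails. The last estimate follows from \eqref{Aint}.
\end{proof}

\subsection{The Gaussian profile}

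\begin{prop}\label{prop:gauss}
If $\omega(0)\le\eta_0$ and $\e\le1/2$, then for $t\ge C|\log\e|$ we have $\omega\le C\e$, $A+|\dot x_i|\le C\e^2$, and
\[
|\Theta_i|+|\Sigma_i-\e^2I|+|S_i-\e^2\nabla m_i(x_i)|\le C\e^4,\qquad\|q_i-G_\e(\cdot-x_1)\|_{TV}\le C\e .
\]
\end{prop}

\begin{proof}
The first two bounds hold after a time $t'=C|\log\e|$, by Proposition \ref{prop:width}. Each step below needs a further time $C|\log\e|$.

The operator $\B_\e$ divides the third centered moment by $4$. So \eqref{q} gives
\[
\dot\Theta_i=(\cL\Theta)_i-\tfrac34r_i\Theta_i+O\big(\omega^4+(A+|\dot x_i|)\omega^2\big),
\]
and $\Theta_i=O(\e^4)$ by Lemma \ref{lem:coop}(ii). The last two terms of \eqref{Sigma} are then $O(A^2+|\Theta_i|+\omega^4)=O(\e^4)$, whence $\Sigma_i=\e^2I+O(\e^4)$. Finally $S_i=\Sigma_i\nabla m_i(x_i)+O(|\Theta_i|+\omega^4)$.

For the shape we use Zolotarev's distance \cite{Zolotarev}, which ignores affine test functions. Set
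\[
u_i^\varphi=\la\varphi(\cdot-x_i),q_i\ra-\la\varphi,G_\e\ra,\qquad\zeta=\max_i\ \sup\big\{|u_i^\varphi|:\ \varphi\in\mathcal C^2,\ |\nabla^2\varphi|\le1\big\}.
\]
We may suppose that $\varphi(0)=0$ and $\nabla\varphi(0)=0$. In particular $\zeta\le C\e^2$.

Recall that $\B_\e G_\e=G_\e$, and replace the two parents by Gaussian ones, one after the other. As a function of one parent, $\varphi$ at the offspring trait has Hessian at most $1/4$. Therefore $|\la\varphi(\cdot-x_i),\B_\e q_i\ra-\la\varphi,G_\e\ra|\le\zeta/2$. Selection and the changes of center contribute $O(\omega^3+(A+|\dot x_i|)\omega)$. Thus
\[
\dot u_i^\varphi\le(\cL u^\varphi)_i+r_i\big(\zeta/2-u_i^\varphi\big)+C\e^3 .
\]
Let $\beta(t)=\e^2e^{-\underline r(t-t')/4}+\e^3$ and $\Lambda=\sup_{t\ge t'}\zeta/\beta<\infty$. Since $\dot\beta\ge-r_i\beta/4$, the function $(\frac23\Lambda+C)\beta$ is a supersolution for $C$ large. Taking the supremum over $\varphi$ gives $\Lambda\le\frac23\Lambda+C$. So $\zeta\le C\e^3$ after a time $C|\log\e|$.

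If $|\psi|\le1$, then $\psi*G_{\e/\sqrt2}$ has Hessian at most $C\e^{-2}$. The same replacement of parents gives $\|\B_\e q_i-G_\e(\cdot-x_i)\|_{TV}\le C\zeta/\e^2\le C\e$. Put $f_i=q_i-G_\e(\cdot-x_1)$. By \eqref{q}, $\p_tf_i=(\cL f)_i-r_if_i+R_i$, with
\[
\|R_i\|_{TV}\le C\big(\e+\omega+(A+|\dot x_1|)/\e\big)\le C\e .
\]
Lemma \ref{lem:coop}(ii) concludes the proof.
\end{proof}

\subsection{Motion of the dominant trait}
The vector $\pi(\rho)$ is a smooth function of $\vartheta=\rho/|\rho|$. Define
\[
Z=\sum_i\pi_i(\rho)\,x_i .
\]
These weights cancel the term $\cL x$ in \eqref{x}, so $\dot Z=\sum_i\dot\pi_i(x_i-Z)-\sum_i\pi_iS_i$. In the regime of Proposition \ref{prop:gauss}, $|x_i-Z|\le C\e^2$ and
\begin{align}
\dot Z&=-\e^2\sum_i\pi_i(\rho)\nabla m_i(Z)+O\big(\e^4+\e^2|\dot\vartheta|\big),\label{Zdot}\\
\dot\rho_i&=(D\rho)_i+\big(r_i-m_i(Z)-\kappa_i\rho_i+O(\e^2)\big)\rho_i.\label{rhoZ}
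\end{align}
In particular $|\dot Z|\le C\e^2$. The next lemma shows that selection pushes the trait away from the threshold of extinction.

\begin{lem}\label{lem:strip}
Let Assumption \ref{A2}\textup{(ii)} hold and let $\omega(0)\le\eta_0$. There is $a\in(0,\sigma/16]$ such that, for $\e$ small and $t\ge C|\log\e|$,
\[
|\lambda(Z(t))|\le4a\quad\Longrightarrow\quad\frac d{dt}\lambda(Z(t))\ge c\,\e^2 .
\]
\end{lem}

\begin{proof}
In this proof the constants do not depend on $a$, and $\e$ is small depending on $a$. Freeze $z=Z(t)$. Let $\mathcal A=D+\diag(r_i-m_i(z))-\lambda(z)I$, $u=u(z)$ and $v=v(z)$. On the interval $[t-|\log\e|,t]$, equation \eqref{rhoZ} reads
\[
\dot\rho_i=(\mathcal A\rho)_i+\big(O(a)-\kappa_i\rho_i\big)\rho_i .
\]
Thus $N=v\cdot\rho$ satisfies $\dot N\le(Ca-cN)N$, and $N\le Ca$ on the second half of the interval. There, $y=\rho/N$ solves $\dot y=\mathcal Ay+O(a)$ with $v\cdot y=1$.

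The semigroup $e^{s\mathcal A}$ decays exponentially on $v^\perp$, uniformly for $z$ in compact sets. Hence $y(t)=u+O(a)$ and $\dot y(t)=O(a)$. By \eqref{Zdot} and \eqref{gradlambda}, $\dot Z=\e^2(\nabla\lambda(Z)+O(a))$ at time $t$. Since $|\nabla\lambda|$ is bounded below near $\{\lambda=0\}$, it suffices to take $a$ small.
\end{proof}

\begin{lem}\label{lem:demo}
Suppose that the estimates of Proposition \ref{prop:gauss} hold on $[t_2,\infty)$, and that $\lambda(Z)\ge c_2>0$ there. Then \eqref{G1} and \eqref{G2} hold for $t\ge t_2+C(|\log\e|+|\log|\rho(t_2)||)$, with constants depending on $c_2$.
\end{lem}

\begin{proof}
By \eqref{rhostar} and \eqref{rhoZ}, the ratios $y_i=\rho_i/\rho_i^*(Z)$ solve
\[
\dot y_i=\sum_{j\ne i}D_{ij}\frac{\rho_j^*}{\rho_i^*}(y_j-y_i)+y_i\big(\kappa_i\rho_i^*(1-y_i)+O(\e^2)\big).
\]
Compare $\max_iy_i$ and $\min_iy_i$ with solutions of scalar logistic equations. This gives $|y_i-1|\le C\e^2$ after the stated time. Then $\dot\rho=O(\e^2)$ by \eqref{rhoZ}, so $\dot\vartheta=O(\e^2)$. Now \eqref{Zdot} becomes $\dot Z=\e^2F(Z)+O(\e^4)$. The other estimates come from Proposition \ref{prop:gauss}.
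\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

Fix $a$ as in Lemma \ref{lem:strip}, and suppose that \eqref{past} holds for some $H$ and some large $t_0$. Apply Lemma \ref{lem:entry} with $\eta\le\eta_0$ small and $T'$ large. It provides a time $t_1$ from which we can use Section \ref{sec:local}.

Let $t_2=t_0+C|\log\e|$. By Proposition \ref{prop:width}, on $[t_1,t_2]$ the mean $x_1$ moves by at most $C\eta+C\e^2(T+|\log\e|)$. This is $O(\eta)$ when $\e$ is small. So $x_1$ stays in $\mathcal K$ on this interval, and
\begin{equation}\label{transfer}
\lambda(Z(t_2))\ge\lambda(x_1(t_1))-C\eta\ge-4a .
\end{equation}
By Lemma \ref{lem:strip},
\begin{equation}\label{invariance}
\lambda(Z(t))\ge\min\big(\lambda(Z(t_2)),4a\big)\qquad(t\ge t_2),
\end{equation}
as long as $x_1\in\mathcal K$. Since $4a<\sigma/3$ and $|x_1-Z|\le C\e^2$, the mean $x_1$ never leaves $\mathcal K$. The same lemma shows that $\lambda(Z(t))\ge4a$ for all large $t$.

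\emph{Proof of} (b). Suppose that $e^{at}|\rho(t)|$ is unbounded. There are arbitrarily large times $t_0$ at which it reaches its maximum over $[0,t_0]$. Along these times $e^{t_0}|\rho(t_0)|\to\infty$, so \eqref{past} holds with $H=1$ for one of them, as large as we wish. We apply the argument above and Lemma \ref{lem:demo} with $c_2=4a$. None of the constants depends on the datum.

\emph{Proof of} (a). Here \eqref{past} holds with $H$ depending on $\delta$ and $M_0$. On $[t_1,t_0]$, the quantity $N=v(x_1(t_1))\cdot\rho$ satisfies $\dot N\le(\lambda(x_1(t_1))+C\eta-cN)N$. Since $t_0-t_1\ge T'$,
\[
c\delta\le N(t_0)\le C\big(\lambda(x_1(t_1))+C\eta\big)_++C/T' .
\]
Choose $\eta$ small and $T'$ large in terms of $\delta$. Then $\lambda(x_1(t_1))\ge c\delta$. By \eqref{transfer} and \eqref{invariance}, $\lambda(Z)\ge c_2$ on $[t_2,\infty)$, for some $c_2=c_2(\delta)>0$. Finally $\log|\rho|$ is Lipschitz after $t_1$, so $|\log|\rho(t_2)||\le C|\log\e|$. Lemma \ref{lem:demo} concludes the proof. \qed

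\section{Weak migration: proof of Theorem \ref{thmB}}\label{sec:B}

Constants may now depend on $\delta$ and $M_0$, but not on $\mu$ or $T$. We fix a new integer $p\ge p_0+4$ such that $2^{1-p}r_i\le\kappa_i\delta/2$ for all $i$. By \eqref{tail} and the lower bound on the $\rho_j$, all $q_j$ have bounded moments of order $p$ on $[0,T]$. Moreover $\ell_{ij}\le C\mu$. We work in one habitat $i$, and drop this index when no confusion can arise.

\subsection{Concentration in each habitat}
Put $V=\la|z-x|^2,q\ra$, $P=\la|z-x|^p,q\ra$ and $E=V+P$. Taylor's formula gives $|\bar m-m(x)|+|S|\le CE$. By \eqref{rho} and \eqref{x},
\begin{equation}\label{weakeq}
|\dot x|\le C(E+\nu),\qquad\dot\rho=\kappa\big(\hat\rho(x)-\rho+O(E+\nu)\big)\rho .
\end{equation}

\begin{lem}\label{lem:E}
There is $\eta>0$ such that, for $\nu$ small, $E(t_1)\le\eta$ implies $E(t)\le C(E(t_1)e^{-c(t-t_1)}+\nu)$ on $[t_1,T]$. Moreover, there is $T_1$ such that, if $T\ge T_1$ and $\nu$ is small, then $E(t_1)\le\eta$ for some $t_1\le T_1$.
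\end{lem}

\begin{proof}
We have $\la|z-x|^2|m-m(x)|,q\ra\le C\la|z-x|^3+|z-x|^p,q\ra\le\frac r4V+CP$. So \eqref{Sigma} gives
\[
\dot V\le-\tfrac r4V+C(P+E^2+\nu).
\]
Now test \eqref{P} against $|z-x|^p$. We use Lemma \ref{lem:B}, the bound $m+\kappa\rho\ge\kappa\delta$, and $\la|z-x|^{p-1},q\ra\le E$. As long as $E\le1$,
\begin{align*}
\frac d{dt}(\rho P)&\le-\frac{\kappa\delta}2\rho P+C(E^{1/2}+\e)(E+\e^{p-1})+C|\dot x|E+C\mu\\
&\le-\frac{\kappa\delta}2\rho P+C(E^{3/2}+\nu).
\end{align*}
For a large constant $L$, the quantity $\mathcal E=V+L\rho P$ is comparable to $E$ and satisfies $\dot{\mathcal E}\le-c\mathcal E+C\mathcal E^{3/2}+C\nu$. This proves the first claim.

If the second claim failed, there would be solutions with $\nu\to0$ and $E>\eta$ on $[0,T_1]$, where $T_1\to\infty$. Shift them by $T_1$ and pass to the limit with \eqref{tail}, as in Lemma \ref{lem:entry}. The component $n_i$ converges to a compactly supported ancient solution of \eqref{P0} with one habitat, mortality $m_i+\kappa_i\delta$ and $\chi=\kappa_i(\rho_i-\delta)$. Its mass lies between $\delta$ and $\bar\rho$. This mortality satisfies Assumption \ref{A2}(i), so Proposition \ref{prop:rigid} gives a time at which $E<\eta$. This is a contradiction.
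\end{proof}

Thus, for $t\ge C|\log\nu|$ and in every habitat, $E+|\dot x|\le C\nu$. By \eqref{weakeq}, the difference $f=\rho-\hat\rho(x)$ solves $\dot f=-\kappa\rho f+O(\nu)$. After a further time $C|\log\nu|$,
\begin{equation}\label{weakest}
E+|\dot x|+|\rho-\hat\rho(x)|\le C\nu,\qquad\hat\rho(x)\ge\delta/2 .
\end{equation}

\subsection{The neutral test function}

\begin{lem}\label{lem:Psi}
Let $\Psi(x,y)=g(x,y)\,y$, with $x$ in a compact subset of $\{\hat\rho>0\}$. The function $\Psi$ is $\mathcal C^1$, its derivatives in $y$ of order at most $4$ are bounded, and $|\nabla_x\Psi|\le C\min(1,|y|^2)$. Moreover,
\begin{gather}
\big(r+m(x+y)-m(x)\big)\Psi(x,y)=2r\,\Psi(x,y/2),\label{dyadic}\\
\Psi(x,0)=0,\qquad\nabla_y\Psi(x,0)=I,\qquad\Delta_y\Psi(x,0)=-\tfrac4r\nabla m(x).\label{jets}
\end{gather}
\end{lem}

\begin{proof}
Let $h(x,y)=\log(1+(m(x+y)-m(x))/r)$. We have $r+m(x+y)-m(x)\ge c(1+m(x+y))$. By Assumption \ref{A1}, the derivatives of $h$ of orders $1$ to $4$ are bounded. Since $h(x,0)=0$, also $|h|+|\nabla_xh|\le C|y|$. So the series $\log g=-\sum_{k\ge0}h(x,2^{-k}y)$ converges. Its derivatives in $y$ of orders $1$ to $4$ are bounded, and $|\nabla_x\log g|\le C|y|$.

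Given $L$, there is $R_L$ such that $h\ge L$ for $|y|\ge R_L$. The terms with $2^{-k}|y|<R_L$ add up to $O(R_L)$, and there are at least $\log_2(|y|/R_L)$ other terms. Hence $g$ decays faster than any power of $|y|$, and the bounds on $\Psi$ follow.

Removing the first factor of \eqref{g} gives \eqref{dyadic}. Finally $g(x,0)=1$ and $\nabla_yg(x,0)=-2\nabla m(x)/r$, which gives \eqref{jets}.
\end{proof}

\subsection{Conclusion}
We correct the mean by setting
\[
Z=x+\la\psi(\cdot-x),q\ra,\qquad\psi=\Psi(x(t),\cdot).
\]
Let $Y,Y'$ be independent, with the law of $z-x$ under $q$. They are centered and $\mathbb E|Y|^2\le C\nu$. Therefore $\mathbb E\psi(Y)=O(\nu)$, and \eqref{W1} follows from \eqref{weakest}.

In the same way, $\mathbb E\nabla_y\Psi(x,Y)=I+O(\nu)$ and $\mathbb E\nabla_x\Psi(x,Y)=O(\nu)$. The terms containing $\dot x$ thus cancel in $\dot Z$, up to $O(\nu^2)$:
\[
\dot Z=\la\psi(\cdot-x),\p_tq\ra+O(\nu^2).
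\]
Insert \eqref{q} and use \eqref{dyadic}. The terms $(\bar m-m(x))\mathbb E\psi(Y)$ and $\ell_{ij}\mathbb E\psi(Y)$ are $O(\nu^2)$. With $\xi$ an independent standard Gaussian, we get
\begin{equation}\label{Zweak}
\dot Z=r\,\mathbb E\Big[\psi\Big(\frac{Y+Y'}2+\frac{\e\xi}{\sqrt2}\Big)-2\psi\Big(\frac Y2\Big)\Big]+\sum_{j\ne i}\ell_{ij}\la\psi(\cdot-x),q_j\ra+O(\nu^2).
\end{equation}

Define $\Pi f(y)=\mathbb Ef(y+Y/2)-f(y)$. This operator commutes with derivatives, and $\|\Pi f\|_\infty\le C\nu\|\nabla^2f\|_\infty$. Since $\psi(0)=0$,
\[
\mathbb E\Big[\psi\Big(\frac{Y+Y'}2\Big)-2\psi\Big(\frac Y2\Big)\Big]=\Pi^2\psi(0)=O(\nu^2).
\]
Adding the Gaussian noise changes this expectation by
\[
\frac{\e^2}4\,\mathbb E\Delta\psi\Big(\frac{Y+Y'}2\Big)+O(\e^4)=\frac{\e^2}4\Delta\psi(0)+O(\nu^2)=-\frac{\e^2}r\nabla m(x)+O(\nu^2).
\]
Lastly, $\la\psi(\cdot-x_i),q_j\ra=\Psi_i(x_i,x_j-x_i)+O(\nu)$, because $q_j$ has mean $x_j$ and variance $O(\nu)$. In \eqref{Zweak}, replacing each $x_j$ by $Z_j$ and each $\rho_j$ by $\hat\rho_j(Z_j)$ costs $O(\nu^2)$. This proves \eqref{W2}. \qed

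\begin{proof}[Proof of Corollary \ref{corB}]
(i) The $Z_i$ stay in a compact set on which the factors $g_i$ are bounded above and below. Apply Lemma \ref{lem:coop}(ii) to \eqref{W2}, in the time variable $\mu t$. The forcing term is $O((\e^2+\nu^2)/\mu)=O(\e^2/\mu+\mu)$.

(ii) Choose $\delta$ such that $2\delta\le N_i$ and $2\delta\le\inf_J\hat\rho_i(\bar Z_i)$ for all $i$. We argue up to the first time at which some $\rho_i$ equals $\delta$. Lemma \ref{lem:E} applies with $t_1=0$, so $|\dot x_i|\le C\e^2$ from the start. Hence the $x_i$ move by $O(\e^2|\log\e|)$ before \eqref{W1} and \eqref{W2} apply.

Afterwards $Z$ solves \eqref{limitB} in the variable $\tau=\e^2t$, with an error $O(\e^2)$. Gronwall's lemma gives the estimate on bounded intervals, and linear stability extends it to $[0,\infty)$ in the second case. In particular $\hat\rho_i(x_i)\ge3\delta/2$. By \eqref{weakeq}, $\dot\rho_i>0$ whenever $\rho_i=\delta$, so this value is never reached.
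\end{proof}

\section{Two habitats and discussion}\label{sec:disc}

Consider the setting of \cite{Dekens}, with $d=1$, $r_i=\kappa_i=1$, $D_{12}=D_{21}=1$ and
\[
m_1(z)=s(z+1)^2,\qquad m_2(z)=s(z-1)^2,\qquad s>0.
\]

\textbf{Fixed migration.} With the migration matrix $\mu D$, we have
\[
\lambda(z)=1-\mu-s(1+z^2)+\sqrt{\mu^2+4s^2z^2}.
\]
The critical values of $\lambda$ are $1-s$ and, when $\mu<2s$, also $1-\mu+\mu^2/(4s)$. Assumption \ref{A2} holds as soon as they are not zero. Since $D$ is symmetric, $\pi_i(\rho)$ is proportional to $\rho_i^2$. In the variable $\tau=\e^2t$, Theorem \ref{thmA} gives
\[
\frac{dZ}{d\tau}=2s\left(\frac{\rho_2^*(Z)^2-\rho_1^*(Z)^2}{\rho_1^*(Z)^2+\rho_2^*(Z)^2}-Z\right)+O(\e^2).
\]
This is the slow equation of \cite{Dekens}, and \eqref{G2} contains the expansions of the variance and of the third moment obtained formally there. They hold for every surviving solution, including one that starts with each habitat at its own optimum.

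\textbf{Weak migration.} For $\gamma=0$, the point $(-1,1)$ is a linearly stable equilibrium of \eqref{limitB}. By the implicit function theorem it persists for small $\gamma$, as a linearly stable equilibrium $(-z_\gamma,z_\gamma)$ with
\[
1-z_\gamma=\frac{\gamma}{s}\prod_{k\ge0}\frac1{1+4^{1-k}s}+O(\gamma^2).
\]
By Corollary \ref{corB}(ii), some solutions of \eqref{P} with $\mu=\gamma\e^2$ stay near this state for all times. The closure \eqref{closure} gives the same formula without the product. For $s=1$ and small $\gamma$, it overestimates the distance to the local optimum by a factor of about $13.6$. Together with Corollary \ref{corB}(i), this identifies $\e^2$ as the order of the largest migration rates that allow distinct traits in populated habitats.

\textbf{Remaining questions.} Our estimates are uniform in time, but we do not prove convergence to an exact stationary state of \eqref{P}. Theorem \ref{thmB} also stops applying when one habitat becomes nearly empty. Immigrants then form a substantial part of that habitat, and the two regimes studied here should have to be matched.

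\end{document}
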